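\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{CF}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Soluble groups with poly-context-free word problem are virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group is \emph{poly-context-free} if its word problem is an intersection of
finitely many context-free languages. Brough showed that a finitely generated
soluble poly-context-free group is virtually abelian, apart from one possible
exceptional case involving infinite torsion subgroups.

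We give a short proof of her theorem which also excludes the exceptional case, and
so confirms her conjecture for all soluble groups. The main step is a count of
parse trees, showing that these groups have polynomial growth.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. The words in the generators
and their inverses that are trivial in $G$ form a language $W(G,X)$, the
\emph{word problem} of $G$. This language is regular exactly when $G$ is finite,
by a theorem of Anisimov \cite{Ani}, and context-free exactly when $G$ is
virtually free, by work of Muller and Schupp \cite{MS} and Dunwoody \cite{Dun}.

Following Brough \cite{Bro}, we say that $G$ is \emph{$k$-$\CF$} if $W(G,X)$ is an
intersection of $k$ context-free languages, and \emph{poly-$\CF$} if this holds for
some $k$. Finitely generated virtually abelian groups are poly-$\CF$ \cite{HOT},
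and Brough conjectured that there are no other soluble examples
\cite[Conjecture~5.1]{Bro}. Her main result \cite[Theorem~5.2]{Bro}, which is
restated below as Corollary~\ref{brough}, proves this for metabelian and for
torsion-free soluble groups, and reduces the general case to certain groups with an
infinite normal torsion subgroup. The conjecture has since been considered for
transition groups of context-free graphs \cite{DMPR}, but to our knowledge it has
remained open in general.

The proof in \cite{Bro} starts from a theorem of Brough and Holt \cite{BH} listing
the subgroups that can prevent a soluble group from being virtually abelian, and
then treats these subgroups in turn. Free abelian groups and wreath products
require the dimension theory of stratified semilinear sets, extending work of Liu
and Weiner \cite{LW}. Abelian-by-cyclic groups require $p$-adic estimates for
powers of a matrix, together with the analysis of polycyclic groups by Holt, Rees,
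R\"over and Thomas \cite{HRRT}.

We prove the whole conjecture (Theorem~\ref{main}) without any of these
ingredients. The idea is that a parse tree can keep $u_j$ tied to $u_j^{-1}$ in the
word
\[ u_1\cdots u_m\,u_1^{-1}\cdots u_m^{-1} \]
for at most one index $j$. If $m>k$, some $u_j$ is therefore cut off from its
inverse in each of $k$ given parse trees, and it can be exchanged for another word
in all $k$ languages at once. In a soluble group, iterating the displayed word gives
a law, and counting the possible exchanges forces polynomial growth. From there, a
short argument of Milnor \cite{Mil} and one application of Parikh's theorem finish
the proof. The only results we import are elementary group theory and the four
classical facts about languages stated in Section~\ref{background}.

Several of the ideas have precedents. Combining an exchange of subtrees with the
pigeonhole principle is the method of the interchange lemma of Ogden, Ross and
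Winklmann \cite{ORW} and of Yamakami's swapping lemma \cite{Yam}, each of which
concerns a single context-free language. The crossing pattern in the displayed word
is that of Liu and Weiner's languages, and our Lemma~\ref{cross} plays the part of
the non-crossing property of stratified sets in \cite[Lemma~3.6]{Bro}. The plan of
first bounding growth and then using semilinearity was followed for counter automata
in \cite{EKO} and \cite{HOT}, and the argument with periods in Lemma~\ref{power}
comes from \cite{HRRT}. The new step is Proposition~\ref{key}, together with its
iteration along the derived series.

Section~\ref{background} fixes notation and collects the standard facts.
Section~\ref{language} contains two simple properties of parse trees. In
Section~\ref{group} we obtain two restrictions that hold in every poly-$\CF$ group,
and in Section~\ref{soluble} we apply them to soluble groups.

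\section{Background and notation}\label{background}

\subsection{Notation}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Generating sets $X$ are finite
and closed under inversion. The set of words over $X$ is $X^*$, and $X^n$ consists
of the words of length $n$. Words are never freely reduced. The inverse of the word
$x_1\cdots x_n$ is the word $x_n^{-1}\cdots x_1^{-1}$, and $\overline{w}$ is the
group element represented by $w$.

The \emph{length} of a group element is the least length of a word representing it.
A group has \emph{polynomial growth} if the number of elements of length at most $n$
is bounded by a polynomial in $n$. The derived series of $G$ is
$G=G^{(0)}\geq G^{(1)}\geq\cdots$, and $G'=G^{(1)}$.

\subsection{Context-free languages and semilinear sets}

A subset of $\N_0^r$ is \emph{linear} if it equals
$\bc+\N_0\bv_1+\cdots+\N_0\bv_l$ for some \emph{constant vector} $\bc\in\N_0^r$ and
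\emph{periods} $\bv_1,\ldots,\bv_l\in\N_0^r$. A finite union of linear sets is
\emph{semilinear}. We use the following facts.
\begin{enumerate}
\item[(F1)] The preimage of a context-free language under a homomorphism of finitely
generated free monoids is context-free, as is its intersection with a regular
language \cite{HU}.
\item[(F2)] The non-empty words of a context-free language are generated by a grammar
in \emph{Chomsky normal form}: each production replaces a variable either by two
variables or by one letter \cite{HU}.
\item[(F3)] (Parikh \cite{Par}.) If $L\subseteq\{y_1,\ldots,y_r\}^*$ is context-free,
then its \emph{commutative image}, the set of vectors in $\N_0^r$ counting the
occurrences of $y_1,\ldots,y_r$ in the words of $L$, is semilinear.
\item[(F4)] A finite intersection of semilinear subsets of $\N_0^r$ is semilinear
\cite[Theorem~5.6.1]{Gin}.
\end{enumerate}

\subsection{Basic properties of poly-$\CF$ groups}

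Both parts of the next lemma are well known.

\begin{lemma}\label{basic}
Suppose that $W(G,X)=L_1\cap\cdots\cap L_k$ with each $L_i$ context-free.
\begin{enumerate}
\item[(i)] Every finitely generated subgroup of $G$ is $k$-$\CF$, with respect to any
of its finite generating sets.
\item[(ii)] For all $g_1,\ldots,g_r\in G$, the set
$\{(n_1,\ldots,n_r)\in\N_0^r \mid g_1^{n_1}\cdots g_r^{n_r}=1\}$ is semilinear.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $g_1,\ldots,g_r\in G$, let $h\colon\{y_1,\ldots,y_r\}^*\to X^*$ be a
homomorphism sending each letter $y_j$ to a word representing $g_j$. If the $g_j$
form a generating set of a subgroup, then its word problem is
$\bigcap_i h^{-1}(L_i)$, so (i) follows from (F1).

A word in $y_1^*\cdots y_r^*$ is determined by its letter counts. The set in (ii) is
therefore the intersection of the commutative images of the $k$ languages
$h^{-1}(L_i)\cap y_1^*\cdots y_r^*$, and it is semilinear by (F1), (F3) and (F4).
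\end{proof}

\section{Parse trees}\label{language}

Fix a grammar in Chomsky normal form, and consider a parse tree of a word of length
$n\geq 1$. By a \emph{vertex} we always mean one labelled by a variable. The positions
of the letters derived from a vertex form an interval in $\{1,\ldots,n\}$, its
\emph{span}. The root spans every position. A span with more than one position is cut
into two smaller intervals, which are the spans of the two children.

Replacing a subtree by another with the same root label gives a parse tree again.
Hence:

\begin{observation}\label{swap}
Let $w$ and $w'$ be words of the same length. Suppose that a parse tree of $w$ and a
parse tree of $w'$ contain vertices with the same label and the same span $I$. Then
the grammar generates the word that agrees with $w$ on $I$ and with $w'$ outside $I$.
\end{observation}

A vertex \emph{separates} two intervals if its span contains one of them and is
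disjoint from the other.

\begin{lemma}\label{cross}
Let $P,P',Q,Q'$ be disjoint non-empty intervals of positions, occurring in this order
from left to right. Then every parse tree has a vertex that separates $P$ and $Q$, or
a vertex that separates $P'$ and $Q'$.
\end{lemma}
\begin{proof}
Let $I$ be a shortest span containing at least one of the four intervals, and let $R$
be one that it contains. Then $I$ contains no second one. Otherwise the cut in $I$
would split at most one of the two, and the span of a child would contain the other.

Pair $P$ with $Q$ and $P'$ with $Q'$. One of the four intervals lies between $R$ and
its partner. As $I$ is an interval which contains $R$ but not this middle one, $I$ is
disjoint from the partner of $R$.
\end{proof}

\section{Poly-$\CF$ groups}\label{group}

Throughout this section $W(G,X)=L_1\cap\cdots\cap L_k$, where each $L_i$ is
context-free. We fix a grammar $\Gamma_i$ for $L_i$ as in (F2), and put $m=k+1$.

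\subsection{Long commutators}

Let $n\in\N$ and let $U\subseteq X^n$ be non-empty. The largest proportion of words in
$U$ that represent a single element is
\[ \pi(U)=\max_{g\in G}\frac{|\{u\in U\mid \overline{u}=g\}|}{|U|}. \]
For an $m$-tuple $\bu=(u_1,\ldots,u_m)$ of words in $U$, define the \emph{long
commutator}
\[ c(\bu)=u_1\cdots u_m\,u_1^{-1}\cdots u_m^{-1}, \]
and let $c(U)\subseteq X^{2mn}$ be the set of all these words. Distinct tuples give
distinct words, so $|c(U)|=|U|^m$. We show that passing from $U$ to $c(U)$ increases
$\pi$ by at most a polynomial factor.

\begin{proposition}\label{key}
There is a constant $C$ such that, for all $n\in\N$ and all non-empty
$U\subseteq X^n$,
\[ \pi(c(U))\leq Cn^{2k}\,\pi(U). \]
\end{proposition}
\begin{proof}
Choose $g\in G$ represented by as many words of $c(U)$ as possible, and let $T$ be the
set of tuples $\bu$ for which $c(\bu)$ represents $g$. Thus $|T|=\pi(c(U))\,|U|^m$.
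Fix a word $z$ of length $2mn$ representing $g^{-1}$, for instance the inverse of one
of these $c(\bu)$. For every $\bu\in T$, the word
\[ w(\bu)=u_1\cdots u_m\,u_1^{-1}\cdots u_m^{-1}\,z \]
has length $4mn$ and lies in $W(G,X)$. Let $P_j$ and $Q_j$ be the intervals occupied
by the displayed factors $u_j$ and $u_j^{-1}$. They do not depend on $\bu$.

For each $\bu\in T$, choose a parse tree of $w(\bu)$ in each of
$\Gamma_1,\ldots,\Gamma_k$. If $j<j'$, then $P_j,P_{j'},Q_j,Q_{j'}$ occur in this
order. So by Lemma~\ref{cross}, each tree fails to separate $P_j$ and $Q_j$ for at
most one $j$. Since $m>k$, we can choose an index $j$ and, for every $i$, a vertex of
the $i$-th tree that separates $P_j$ and $Q_j$. Let this vertex have label $A_i$ and
span $I_i$, and call
\[ (j;\,A_1,I_1,\ldots,A_k,I_k) \]
the \emph{type} of $\bu$. If each grammar has at most $v$ variables, then the number
of types is at most $m\bigl(v(4mn)^2\bigr)^k=Cn^{2k}$, where $C=m(16vm^2)^k$.

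We claim that if $\bu,\bu'\in T$ have the same type, with index $j$, and $u_l=u'_l$
for all $l\neq j$, then $\overline{u_j}=\overline{u'_j}$. Let $w$ be the word obtained
from $w(\bu)$ by writing $u'_j$ in the positions $P_j$ and changing nothing else. Then
$w$ agrees with $w(\bu)$ outside $P_j$, and with $w(\bu')$ outside $Q_j$. Fix $i$. If
$I_i$ contains $P_j$ and misses $Q_j$, then $w$ agrees with $w(\bu')$ on $I_i$ and
with $w(\bu)$ outside $I_i$. If $I_i$ contains $Q_j$ and misses $P_j$, then $w$ agrees
with $w(\bu)$ on $I_i$ and with $w(\bu')$ outside $I_i$. In both cases $w\in L_i$ by
Observation~\ref{swap}. This holds for all $i$, so $\overline{w}=1=\overline{w(\bu)}$.
Cancelling the common prefix and suffix of these two words proves the claim.

Now count the tuples of a given type, with index $j$. There are at most $|U|^{m-1}$
choices for the $u_l$ with $l\neq j$. By the claim, these determine $\overline{u_j}$,
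which leaves at most $\pi(U)\,|U|$ choices for $u_j$. Summing over the types gives
$|T|\leq Cn^{2k}\,\pi(U)\,|U|^m$, as required.
\end{proof}

\subsection{Free abelian subgroups}

\begin{lemma}\label{power}
Let $A\leq G$ be free abelian of finite rank, and let $t\in G$ normalise $A$. Then
some positive power of $t$ centralises $A$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_s$ be a basis of $A$, and put
$\|z_1^{r_1}\cdots z_s^{r_s}\|=|r_1|+\cdots+|r_s|$. Fix $a\in A$. For each
$\epsilon\in\{1,-1\}^s$, let $S_\epsilon$ be the set of solutions
$(p_1,p_2,p_3,q_1,\ldots,q_s)\in\N_0^{3+s}$ of
\[ t^{-p_1}a^{p_2}t^{p_3}=z_1^{\epsilon_1q_1}\cdots z_s^{\epsilon_sq_s}. \]
By Lemma~\ref{basic}(ii), applied to
$t^{-1},a,t,z_1^{-\epsilon_1},\ldots,z_s^{-\epsilon_s}$, each $S_\epsilon$ is a finite
union of linear sets.

In $S_\epsilon$ the first three coordinates determine the others. So if a period of
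one of these linear sets vanishes in the first three coordinates, then it is zero, as
one sees by adding it to the constant vector. There are only finitely many periods and
constant vectors altogether. We can therefore choose $D$ so that
$\sum q_i\leq D\sum p_i$ for every period and $\sum q_i\leq D$ for every constant
vector. Then
\[ q_1+\cdots+q_s\leq D(1+p_1+p_2+p_3) \]
throughout every $S_\epsilon$.

For $n\in\N$, take $p_1=p_2=p_3=n$ and choose $\epsilon$ to match the signs of the
coordinates of $t^{-n}a^nt^n\in A$. We obtain
\[ n\,\|t^{-n}at^n\|=\|t^{-n}a^nt^n\|\leq D(1+3n)\leq 4Dn. \]
Thus the conjugates $t^{-n}at^n$ all have norm at most $4D$. Two of them must
coincide, so a positive power of $t$ commutes with $a$. Apply this to
$a=z_1,\ldots,z_s$ and take the product of the exponents.
\end{proof}

\section{Soluble poly-$\CF$ groups}\label{soluble}

\begin{proposition}\label{growth}
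A finitely generated soluble poly-$\CF$ group has polynomial growth.
\end{proposition}
\begin{proof}
Let $G$ be $k$-$\CF$ with $G^{(d)}=1$, and use the notation of Section~\ref{group}.
Let $n\in\N$, and suppose that $G$ has $N>0$ elements of length exactly $n$. Choose one
word of length $n$ for each of them, to form a set $U_0$ with $\pi(U_0)=1/N$.

Put $U_{i+1}=c(U_i)$ for $i\geq 0$. A long commutator of elements of $G^{(i)}$ is
trivial in the abelian group $G^{(i)}/G^{(i+1)}$. So, by induction, the words in $U_i$
have length $(2m)^in$ and represent elements of $G^{(i)}$. In particular
$\pi(U_d)=1$, and $d$ applications of Proposition~\ref{key} give
\[ 1\leq \frac1N\prod_{i=0}^{d-1}C\bigl((2m)^in\bigr)^{2k}. \]
Hence $N=O(n^{2kd})$, and summing over $n$ gives the result.
\end{proof}

The next lemma is essentially due to Milnor \cite{Mil}; we include his argument.

\begin{lemma}\label{milnor}
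Let $G$ be a finitely generated group of polynomial growth, and let $K$ be a normal
subgroup with $G/K$ cyclic. Then $K$ is finitely generated.
\end{lemma}
\begin{proof}
Subgroups of finite index in $G$ are finitely generated, so assume that
$G/K=\langle tK\rangle$ is infinite. After multiplying the generators of $G$ by powers
of $t$, we have $G=\langle t,Y\rangle$ for a finite set $Y\subseteq K$, and then $K$
is generated by the conjugates of the elements of $Y$ by powers of $t$. It is enough
to show that, for each $a\in Y$, the elements $a_i=t^iat^{-i}$ $(i\in\Z)$ generate a
finitely generated group.

The $2^n$ products
\[ (ta^{e_1})\cdots(ta^{e_n})=a_1^{e_1}\cdots a_n^{e_n}\,t^n \qquad (e_i\in\{0,1\}) \]
have length $O(n)$, so two of them are equal when $n$ is large. If $q$ is the last
index at which their exponents differ, then
$a_q\in B:=\langle a_1,\ldots,a_{q-1}\rangle$. Thus $tBt^{-1}\leq B$, and so
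$\langle a_i\mid i\geq 1\rangle=B$. The same argument with $t^{-1}$ in place of $t$
shows that $\langle a_i\mid i\leq -1\rangle$ is finitely generated, which completes
the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Every finitely generated soluble poly-$\CF$ group is virtually abelian.
\end{theorem}
\begin{proof}
We use induction on the derived length of the group $G$, the abelian case being clear.
Since $G/G'$ is finitely generated and abelian, there is a chain of normal subgroups
\[ G=G_0\geq G_1\geq\cdots\geq G_r=G' \]
with cyclic factors. If $G_i$ is finitely generated, then it is poly-$\CF$ by
Lemma~\ref{basic}(i), so it has polynomial growth by Proposition~\ref{growth}, and
$G_{i+1}$ is finitely generated by Lemma~\ref{milnor}. Hence every $G_i$ is finitely
generated and poly-$\CF$. By the induction hypothesis, $G_r=G'$ is virtually abelian.

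It remains to show that if $G_{i+1}$ is virtually abelian, then so is $G_i$. This is
clear if $G_i/G_{i+1}$ is finite, so suppose that $G_i=G_{i+1}\rtimes\langle t\rangle$
with $t$ of infinite order. The finitely generated group $G_{i+1}$ has a free abelian
subgroup of finite rank and of some finite index $e$, and it has only finitely many
subgroups of index $e$. Their intersection $A$ is free abelian of finite rank, and is
characteristic and of finite index in $G_{i+1}$. In particular $t$ normalises $A$. By
Lemma~\ref{power}, $t^f$ centralises $A$ for some $f\in\N$. Then $A\langle t^f\rangle$
is an abelian subgroup of index $f\,|G_{i+1}:A|$ in $G_i$.
\end{proof}

Together with the known converse \cite{HOT}, this establishes
\cite[Conjecture~5.1]{Bro}.

\subsection{Brough's theorem and the undetermined case}

For completeness we deduce the main theorem of \cite{Bro} in its original form. It
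refers to \emph{proper Gc-groups}, a family of two-generator abelian-by-cyclic groups
introduced in \cite{BH}, whose definition plays no part in the deduction.

\begin{corollary}[{\cite[Theorem~5.2]{Bro}}]\label{brough}
Let $G$ be a finitely generated soluble poly-$\CF$ group. Then either
\begin{enumerate}
\item[(i)] $G$ is virtually abelian, or
\item[(ii)] some finitely generated subgroup $H\leq G$ has an infinite normal torsion
subgroup $U$ for which $H/U$ is free abelian or a proper Gc-group.
\end{enumerate}
For metabelian $G$ and for torsion-free $G$, alternative (ii) is impossible.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}, (i) always holds. So $G$ has a torsion-free subgroup of finite
index, and every torsion subgroup of $G$ is finite. Hence (ii) is impossible for every
such $G$.
\end{proof}

In particular, the central quotients of derived length $3$ left undecided at the end
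of \cite{Bro} are not poly-$\CF$, since they map onto $C_p\wr\Z$ and so are not
virtually abelian. Our argument does not settle Brough's general conjecture
\cite[Conjecture~4.2]{Bro}, that every poly-$\CF$ group is virtually a finitely
generated subgroup of a direct product of free groups.

\end{document}
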